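\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness for a thin film Muskat problem]{Uniqueness of weak solutions to\\ a weakly coupled thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-negative weak solutions to the one-dimensional thin film Muskat problem are shown to be unique when the two dimensionless coupling constants of the system lie below a universal threshold. The initial data are only required to be square integrable, and each layer may vanish on an arbitrary set. Moreover, the solutions depend H\"older continuously on the data.
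\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Two superposed immiscible fluids which spread under gravity in a porous medium are described by the Muskat problem \cite{Mu34}. When both layers are thin, a lubrication approximation \cite{EMM12} leads to the following system for the thickness $f\ge0$ of the lower layer and the thickness $g\ge0$ of the upper one:
\begin{subequations}\label{P}
\begin{equation}\label{P1}
\left\{
\begin{array}{rcl}
\p_t f & = & \p_x\left( f \p_x\left( (1+R) f +R g\right)\right),\\[1ex]
\p_t g & = & R_\mu\p_x\left( g \p_x\left( f + g \right)\right),
\end{array}
\right.
\qquad (t,x)\in (0,\infty)\times \R,
\end{equation}
\begin{equation}\label{P2}
(f,g)(0)=(f_0,g_0).
\end{equation}
\end{subequations}
Here $R=\rho_+/(\rho_--\rho_+)>0$ and $R_\mu=R\mu_-/\mu_+>0$, where $\rho_\pm$ and $\mu_\pm$ are the densities and viscosities, the sign $+$ referring to the upper fluid. The influence of each layer on the other is measured by
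\begin{equation}\label{ab}
\alpha:=\frac{R}{R_\mu}=\frac{\mu_+}{\mu_-},\qquad
\beta:=\frac{R_\mu}{1+R}=\frac{\mu_-/\rho_-}{\mu_+/\rho_+},\qquad
\e:=\max\{\alpha,\beta\}.
\end{equation}

If one layer is absent, \eqref{P1} is the porous medium equation, whose weak solutions are unique thanks to contraction properties \cite{Va07}. For the system, global weak solutions were constructed by regularization \cite{ELM11,LM17} and by time discretization \cite{LM13,LM22}. Their uniqueness is stated as an open problem by Lauren\c cot and Matioc \cite{LM17,LM17b}. In particular, it was not known whether the gradient flow solutions of \cite{LM13} are the ones for which finite speed of propagation is proved in \cite{LM17}.

The uniqueness results for \eqref{P1} of which we are aware require both layers to be positive. Positive data generate a local classical solution \cite{EMM12}, with which bounded weak solutions coincide \cite{LM23}, and small perturbations of flat layers are treated in \cite{BG19}. For related systems, uniqueness is known when a linear combination of the unknowns solves a closed equation \cite{CJ18}, or under smallness conditions in the presence of non-degenerate diffusion \cite{CLR17,SW21}. On the other hand, uniqueness fails for two species driven by a common pressure and different drifts \cite{CJSY26,EP26}. It also fails for \eqref{P1} itself if the data are Dirac masses and the viscosity contrast is large, since there is then a continuum of self-similar solutions \cite{LM17b}.

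In this paper we solve the uniqueness problem for arbitrary square integrable data when $\e$ is small. We use the notion of solution of \cite{LM17}, without the conditions on masses and moments and with integrability required on bounded time intervals only.

\begin{defn}\label{Def}
Let $f_0,g_0\in L_2(\R)$ be non-negative. A pair $(f,g)$ of non-negative functions is a weak solution to \eqref{P} if
\begin{itemize}
\item[$(i)$] $f,g\in L_\infty(0,T;L_2(\R))\cap L_2(0,T;H^1(\R))\cap C([0,T];H^{-1}(\R))$ for all $T>0$,
\item[$(ii)$] for all $\xi\in C_0^\infty(\R)$ and $t\ge0$,
\begin{align*}
\int_\R (f(t)-f_0)\xi\,dx&=-\int_0^t\int_\R f\,\p_x\big((1+R)f+Rg\big)\,\p_x\xi\,dx\,ds,\\
\int_\R (g(t)-g_0)\xi\,dx&=-R_\mu\int_0^t\int_\R g\,\p_x(f+g)\,\p_x\xi\,dx\,ds.
\end{align*}
\end{itemize}
\end{defn}

Neither boundedness nor an energy or entropy inequality is part of this definition. Our main result reads as follows.

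\begin{thm}[Uniqueness]\label{MT1}
There is a universal constant $\e_0>0$ with the following property. If
\begin{equation}\label{H}
R\le\e_0R_\mu\qquad\text{and}\qquad R_\mu\le\e_0(1+R),
\end{equation}
then \eqref{P} has at most one weak solution for any non-negative $f_0,g_0\in L_2(\R)$.
\end{thm}

The proof is quantitative. We set $\|v\|_{-1}:=\|V\|_2$ if $v=\p_xV$ with $V\in L_2(\R;\R^2)$, and $\|v\|_{-1}:=\infty$ if there is no such $V$.

\begin{thm}[Continuous dependence]\label{MT2}
Assume \eqref{H}. Let $u=(f,g)$ and $\tilde u=(\tilde f,\tilde g)$ be weak solutions with $\|u(0)-\tilde u(0)\|_{-1}\le1$, and let $T>0$. Then
\[
\sup_{t\in[0,T]}\|u(t)-\tilde u(t)\|_{-1}\le C\,\|u(0)-\tilde u(0)\|_{-1}^{\,1-\e/(2\e_0)},
\]
where $C$ depends only on $R$, $R_\mu$, $T$, and the norms of $u$ and $\tilde u$ in Definition~\ref{Def}~$(i)$.
\end{thm}

Let $\cK$ be the positive cone of $L_1(\R,(1+x^2)dx)\cap L_2(\R)$. For data in $\cK^2$, a weak solution satisfying a local energy estimate is provided by \cite[Theorem~3.1]{LM17}. Theorem~\ref{MT1} thus has the following consequence.

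\begin{cor}\label{Cor}
Assume \eqref{H} and let $(f_0,g_0)\in\cK^2$. Then \eqref{P} has exactly one weak solution. In particular, the solutions constructed in \cite{LM13} and \cite{LM17} coincide, and the results of \cite{LM17} on finite speed of propagation and waiting times hold for every weak solution with such data.
\end{cor}

\begin{rem}
\begin{itemize}
\item[$(a)$] Condition \eqref{H} means that $\e\le\e_0$: the upper fluid has a much smaller dynamic viscosity and a much larger kinematic viscosity than the lower one, as is typical of a gas above a liquid. The constant $\e_0$ comes from a compactness argument and is not explicit. Our results say nothing about stronger coupling, for instance about equal viscosities.
\item[$(b)$] After a change of units, the theorems cover the system $\p_tf=\p_x(f\p_x(af+bg))$, $\p_tg=\p_x(g\p_x(cf+dg))$ whenever $0<b\le\e_0d$ and $0<c\le\e_0a$.
\item[$(c)$] However small $\e$ is, the coupling cannot be absorbed by the diagonal terms. Where one layer is much thinner than the other, it is essentially transported by the thick one, with a velocity which is not known to be Lipschitz continuous. Moreover, the free boundaries of the two layers may meet and cross.
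\end{itemize}
\end{rem}

The paper is organized as follows. In Section~\ref{Sec2} we mollify a weak solution at scale $\eta$ and lift it by $\eta$. The result solves the system up to an error of size $\eta^{1/2}$, by a commutator estimate of the type used in \cite{CET94}. An error formula, familiar from the theory of conservation laws \cite{Br00}, then reduces both theorems to a statement about smooth positive solutions: their linearized flow is bounded by $\eta^{-C\e}$. This bound is proved in Section~\ref{Sec3}. We cover space-time by rectangles on which the solution is of constant order of magnitude, and we show that each rectangle amplifies a perturbation by a factor $1+O(\e)$. The decisive point is that a slowly moving curve meets only $O(\ln(1/\eta))$ rectangles. A weight solving a Hamilton--Jacobi equation turns this count into an energy estimate. Exponential weights of this kind go back to \cite{Ar67}, and weights which compensate for a rough velocity were used in \cite{BJ18}.

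\section{Uniqueness and continuous dependence}\label{Sec2}

From now on we replace $(f,g)$ by $((1+R)f,R_\mu g)$, and subscripts $t$ and $x$ denote derivatives. With $p:=f+\alpha g$ and $q:=\beta f+g$, the system becomes $f_t=(fp_x)_x$, $g_t=(gq_x)_x$, that is,
\begin{equation}\label{S}
u_t=(M(u)u_x)_x,\qquad u=(f,g),\qquad M(u):=\begin{pmatrix}f&\alpha f\\ \beta g&g\end{pmatrix}.
\end{equation}

For $\eta\in(0,1)$ let $\bar\eta:=(\eta,\eta)$ and $H^\infty:=\bigcap_kH^k(\R;\R^2)$. The constant matrix $S=\left(\begin{smallmatrix}\beta&\alpha\beta\\ \alpha\beta&\alpha\end{smallmatrix}\right)$ and the product $SM(u)$ are symmetric and positive definite when $f,g>0$. The standard local theory of quasilinear parabolic systems therefore applies, through energy estimates in $H^k$ or as in \cite{Am93}. Each $u_0\in\bar\eta+H^\infty$ with positive components generates a unique maximal solution $\cS_tu_0\in\bar\eta+H^\infty$, which is smooth and positive. It can be continued as long as $\|u_x\|_2$, $\|1/f\|_\infty$, and $\|1/g\|_\infty$ stay bounded. The map $(t,u_0)\mapsto\cS_tu_0$ is continuously differentiable for the $H^4$-norm on the data and the $L_2$-norm on the solution, and its derivative $D\cS_t(u_0)$ with respect to $u_0$ is the solution operator of the linearized system. We call these solutions classical, and we introduce the convex set
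\[
\cA_\eta:=\big\{u_0\in\bar\eta+H^\infty\,:\,f_0\ge\eta,\ g_0\ge\eta,\ \|u_0-\bar\eta\|_{H^1}\le\eta^{-2}\big\}.
\]
The following result is proved in Section~\ref{Sec3}.

\begin{prop}\label{Key}
There are universal positive constants $\e_1$, $\eta_0$, and $C_0$ such that the following holds for $\e\le\e_1$ and $\eta\le\eta_0$. If $u_0\in\cA_\eta$, then $\cS_tu_0$ exists for $t\in[0,1/\eta]$, and
\begin{equation}\label{Lin}
\|D\cS_t(u_0)V_x\|_{-1}\le C(\alpha,\beta)\,\eta^{-C_0\e}\|V\|_2\qquad\text{for all $t\in[0,1/\eta]$ and $V\in H^\infty$.}
\end{equation}
\end{prop}

We set $\e_0:=\min\{\e_1,1/(4C_0)\}$ and assume in the rest of this section that $\e\le\e_0$. Then $C_0\e\le\sigma:=\e/(4\e_0)\le1/4$. Let $\varrho_\eta\ge0$ be a standard mollifier supported in $[-\eta,\eta]$.

\begin{lemma}\label{LErr}
Let $u$ be a weak solution, $T>0$, and $U(t):=\varrho_\eta*u(t)+\bar\eta$. There are $\eta_1>0$ and $C$, depending only on $\alpha$, $\beta$, $T$, and the norms of $u$, such that $U(0)\in\cA_\eta$ and
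\[
\|U(t)-\cS_tU(0)\|_{-1}\le C\eta^{1/2-\sigma}\qquad\text{for $t\in[0,T]$ and $\eta\le\eta_1$.}
\]
\end{lemma}

\begin{proof}
Since $\|U(s)-\bar\eta\|_{H^1}\le C\eta^{-1}\|u(s)\|_2$, we may choose $\eta_1\le\min\{\eta_0,1/T\}$ such that $U(s)\in\cA_\eta$ for all $s\in[0,T]$ and $\eta\le\eta_1$. The flux $M(u)u_x$ belongs to $L_1(0,T;L_2)$. Hence $U-\bar\eta\in W^1_1(0,T;H^k)$ for every $k$ and, $M$ being linear,
\[
U_t=(M(U)U_x)_x+Z_x,\qquad Z(s,x):=\int_\R\varrho_\eta(x-y)\,M\big(u(s,y)-U(s,x)\big)\,u_x(s,y)\,dy.
\]
For $|x-y|\le\eta$ we have $|u(s,y)-U(s,x)|\le C\eta^{1/2}\|u_x(s)\|_2+C\eta$, so that
\begin{equation}\label{Z}
\|Z(s)\|_2\le C\eta^{1/2}\big(1+\|u_x(s)\|_2^2\big).
\end{equation}
The semigroup property gives $\p_t\cS_tv=D\cS_t(v)(M(v)v_x)_x$. Differentiating $s\mapsto\cS_{t-s}U(s)$, we thus find
\[
U(t)-\cS_tU(0)=\int_0^tD\cS_{t-s}(U(s))\,Z_x(s)\,ds.
\]
As $Z(s)\in H^\infty$ for almost every $s$, the claim follows from \eqref{Lin} and \eqref{Z}.
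\end{proof}

\begin{proof}[Proof of Theorems~\ref{MT1} and~\ref{MT2}]
Let $U$ and $\tilde U$ be associated with $u$ and $\tilde u$ as in Lemma~\ref{LErr}, and set $d_0:=\|u(0)-\tilde u(0)\|_{-1}$. Then $\|U(0)-\tilde U(0)\|_{-1}\le d_0$. Integrating \eqref{Lin} along the segment which joins $U(0)$ to $\tilde U(0)$ in $\cA_\eta$, we obtain
\[
\|\cS_tU(0)-\cS_t\tilde U(0)\|_{-1}\le C\eta^{-\sigma}d_0.
\]
Moreover $\|v-\varrho_\eta*v\|_{-1}\le\eta\|v\|_2$ for $v\in L_2$. Together with Lemma~\ref{LErr} this gives
\[
\|u(t)-\tilde u(t)\|_{-1}\le C\eta^{-\sigma}\big(\eta^{1/2}+d_0\big),\qquad t\in[0,T],\quad \eta\le\eta_1.
\]
If $d_0=0$ we let $\eta\to0$, and otherwise we take $\eta=\min\{d_0^2,\eta_1\}$.
\end{proof}

\section{Classical solutions and their linearization}\label{Sec3}

This section is devoted to the proof of Proposition~\ref{Key}. Throughout, $u=(f,g)$ is a classical solution to \eqref{S} on $[0,T]\times\R$, and
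\[
W:=\max\{f,g\},\qquad J:=M(u)u_x=(fp_x,gq_x).
\]
The number $\e$ is assumed to lie below a universal threshold, which will be lowered finitely many times. Unless otherwise stated, $C$ denotes universal constants, which in particular do not depend on $\alpha$, $\beta$, $T$, or $u$. We shall often use that \eqref{S} is invariant under the transformations
\begin{equation}\label{Scal}
u\longmapsto\Big[(s,y)\mapsto A^{-1}u\big(t+\tau s,\,x+\sqrt{A\tau}\,y\big)\Big],\qquad A,\tau>0.
\end{equation}

\subsection{Local regularity}

We first show that the dissipation $D:=fp_x^2+gq_x^2$ is itself dissipated.

\begin{lemma}\label{LD}
We have
\begin{equation}\label{D1}
\sup_{t\in[0,T]}\int_\R D(t)\,dx+\int_0^T\int_\R\big(|u_t|^2+|u_x|^4\big)\,dx\,dt\le C\int_\R D(0)\,dx
\end{equation}
and, for each smooth $\zeta$ with values in $[0,1]$ and compact support in $(0,T]\times\R$,
\begin{equation}\label{D2}
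\int_0^T\int_\R\zeta^4\big(|u_t|^2+|u_x|^4\big)\,dx\,dt\le C\int_0^T\int_\R\big(W^4\zeta_x^4+W^2\zeta_t^2\big)\,dx\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The equation for $f$ gives $(fp_x^2)_t=f_tp_x^2+(2fp_xp_t)_x-2f_tp_t$ as well as $3f_tp_x^2=2f_xp_x^3+(fp_x^3)_x$. Hence
\[
(fp_x^2)_t=\Big(2fp_xp_t-\frac13fp_x^3\Big)_x-\Big[2f_tp_t-2f_tp_x^2+\frac23f_xp_x^3\Big].
\]
The square bracket differs from $2(f_t-f_x^2/2)^2+f_x^4/6$ by at most $C\e(|u_t|^2+|u_x|^4)$. Adding the corresponding identity for $g$, we get for small $\e$
\[
D_t+C^{-1}\big(|u_t|^2+|u_x|^4\big)\le F_x,\qquad |F|\le CW|u_x|\big(|u_t|+|u_x|^2\big).
\]
Integration gives \eqref{D1}. For \eqref{D2} we multiply by $\zeta^4$ and use $D\le CW|u_x|^2$ and Young's inequality.
\end{proof}

These quantities control the oscillation. If $\Pi$ is a rectangle of duration $\tau$ and width $r$, then
\begin{equation}\label{Osc}
\osc_\Pi u\le C\Big(\tau^{1/2}r^{-1/2}\|u_t\|_{L_2(\Pi)}+r^{3/4}\tau^{-1/4}\|u_x\|_{L_4(\Pi)}\Big).
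\end{equation}
Indeed, consider nested rectangles of duration $2^{-5k}\tau$ and width $2^{-3k}r$ which shrink to a given point of $\Pi$. By the inequalities of Poincar\'e and H\"older, the means of $u$ over two consecutive ones differ by at most $2^{-k}$ times the right-hand side.

Next we attach a time scale to each point. Let $\delta\in(0,1/20]$ be a universal number, to be fixed in the proof of Lemma~\ref{LC}, and let $K:=10/\delta$. For $z=(t,x)\in(0,T]\times\R$ we set
\begin{align*}
\Pi(z,\tau)&:=\big\{(s,y)\,:\,|s-t|\le\tau,\ s\le T,\ |y-x|^2\le W(z)\tau\big\},\\
\tau(z)&:=\max\big\{\tau\in(0,t/K]\,:\,W\le2W(z)\text{ in }\Pi(z,\tau)\big\}.
\end{align*}
By continuity,
\begin{equation}\label{Alt}
\text{either }\ \tau(z)=t/K,\quad\text{or }\ W=2W(z)\ \text{ somewhere in }\Pi(z,\tau(z)).
\end{equation}
To \emph{normalize at $z$} means to apply \eqref{Scal} with $A=W(z)$ and $\tau=\tau(z)$.

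\begin{lemma}\label{LR}
There is a universal $c_0\in(0,1/36]$, independent of $\delta$, such that the rectangles $\Pi_\lambda(z):=\Pi(z,\lambda^2c_0\tau(z))$ have the following properties.
\begin{itemize}
\item[$(a)$] The oscillations of $f$ and $g$ in $\Pi_3(z)$ are at most $W(z)/100$.
\item[$(b)$] If $z'\in\Pi_1(z)$, then $c_0\le\tau(z')/\tau(z)\le1/c_0$.
\item[$(c)$] If $g(z)\ge f(z)$, then, after normalization at $z$,
\[
\iint_{\Pi_1(z)}\big(|u_x|^4+q_{xx}^2+ff_{xx}^2\big)\,dx\,dt\le C.
\]
If $f(z)\ge g(z)$, the same holds with $(g,p)$ in place of $(f,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
After normalization at $z$, \eqref{D2} bounds the integral of $|u_t|^2+|u_x|^4$ over $\Pi(z,1/4)$ by $C$. By \eqref{Osc} the oscillation of $u$ in $\Pi_3(z)$ is at most $Cc_0^{1/8}$, and $(a)$ follows for small $c_0$.

If $z'\in\Pi_1(z)$, then $\Pi(z',c_0\tau(z))\subset\Pi_3(z)$, so that $\tau(z')\ge c_0\tau(z)$ by $(a)$. If in addition $\tau(z')\ge2\tau(z)$, then $z\in\Pi_1(z')$, and therefore $\tau(z)\ge c_0\tau(z')$. This proves $(b)$.

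In the situation of $(c)$ we have $g\ge1/2$ in $\Pi_3(z)$. Hence $q_{xx}=(g_t-g_xq_x)/g$ is bounded in $L_2(\Pi_3(z))$. Since $p=(1-\alpha\beta)f+\alpha q$,
\[
(f_xf_t)_x-\frac12(f_x^2)_t=f_{xx}f_t=(1-\alpha\beta)\Big(ff_{xx}^2+\frac13(f_x^3)_x\Big)+\alpha\Big(ff_{xx}q_{xx}+\frac12q_x(f_x^2)_x\Big).
\]
We multiply by a cut-off function which equals one in $\Pi_1(z)$ and vanishes near the bottom and the sides of $\Pi_3(z)$. Integration by parts and Young's inequality give
\[
\iint_{\Pi_1(z)}ff_{xx}^2\,dx\,dt\le C\iint_{\Pi_3(z)}\big(1+|u_t|^2+|u_x|^4+q_{xx}^2\big)\,dx\,dt\le C.
\]
The other case is symmetric.
\end{proof}

\subsection{A Harnack inequality}

We need one fact about the porous medium equation $w_t=(w^2/2)_{xx}$. If $\sigma_0\in(0,\infty]$ and $w\ge0$ is a continuous distributional solution in $(-\sigma_0,2)\times\R$, then
\begin{equation}\label{AB}
w(1,0)\ge\Big(1+\frac1{\sigma_0}\Big)^{-1/3}w(0,\xi)-\frac{\xi^2}4,\qquad\xi\in\R.
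\end{equation}
For a solution with bounded integrable data at a finite time $-\sigma_0$, this follows from the Aronson--B\'enilan estimate $w_t\ge w_x^2-w/(3(t+\sigma_0))$ of \cite{AB79} by integration along a segment, as in \cite{LY86}. By the uniqueness theorem of Dahlberg and Kenig \cite{DK84}, see also \cite[Chapters~12--13]{Va07}, every non-negative continuous solution in a strip is, in each smaller strip, an increasing limit of such solutions. This gives \eqref{AB} in general.

The function $W$ inherits \eqref{AB}, up to a small power of the ratio of the scales involved. The proof combines the selection of a maximal point with rescaling, in the spirit of \cite{PQS07}.

\begin{lemma}\label{LH}
Let $\e$ be small enough, depending only on $\delta$. Let $z=(t,x)\in(0,T]\times\R$ and $\tau_0:=c_0\tau(z)/2$. If
\begin{equation}\label{Cone}
0<s<t\qquad\text{and}\qquad|x-y|^2\le\frac\delta4\min\{s,t-s\}\,W(s,y),
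\end{equation}
then
\begin{equation}\label{Har}
sW(s,y)\le1.04\,\max\Big\{\frac{t-s}{\tau_0},\frac{\tau_0}{t-s}\Big\}^\delta\,tW(z).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
m(s):=s\min\Big\{\frac{t-s}{\tau_0},\frac{\tau_0}{t-s}\Big\}^\delta,\qquad\ell(s):=\frac12\min\{s,t-s\}.
\]
Since $W$ is bounded and $m$ vanishes at $0$ and $t$, the function $m(s)W(s,y)$ attains its maximum over the set \eqref{Cone} at some point $(s_*,y_*)$. Let $B:=W(s_*,y_*)$, $\ell_*:=\ell(s_*)$, and $s':=s_*+\ell_*$. We claim that, for small $\e$,
\begin{equation}\label{Cl}
W(s',x)\ge\Big(1-\frac\delta2\Big)\Big(\frac{s_*}{s'}\Big)^{1/3}B.
\end{equation}

Otherwise there is a sequence of counterexamples with $\e\to0$. We may assume that $s_*/\ell_*\to\sigma_0\in[2,\infty]$. Consider the rescaled solutions
\[
\hat u(\sigma,\xi):=B^{-1}u\big(s,\,x+\sqrt{B\ell_*}\,\xi\big),\qquad s:=s_*+\ell_*\sigma.
\]
Their largest component $\hat W$ equals one at a point $(0,\xi_*)$ with $\xi_*^2\le\delta/2$. Distinguishing between the points which satisfy \eqref{Cone} and those which do not, we find
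\[
\hat W(\sigma,\xi)\le\frac{m(s_*)}{m(s)}+\frac{2\ell_*}{\delta\,\ell(s)}\,\xi^2.
\]
Now $s/s_*=1+\sigma\ell_*/s_*$, while $(t-s)/(t-s_*)$ lies between $1-\sigma_+/2$ and $1+|\sigma|/2$. Thus $\hat W$ is bounded on compact subsets of $(-\sigma_0,2)\times\R$, uniformly along the sequence. By \eqref{D2} and \eqref{Osc}, a subsequence converges locally uniformly, with $\hat u_\xi$ locally bounded in $L_4$. As $\e\to0$, both components of the limit solve the porous medium equation. Applying \eqref{AB} to one which equals one at $(0,\lim\xi_*)$, we get
\[
\lim\hat W(1,0)\ge\lim\Big(\frac{s_*}{s'}\Big)^{1/3}-\frac\delta8.
\]
Since $s_*/s'\ge2/3$, this contradicts the failure of \eqref{Cl}.

It follows from \eqref{Cl} that $s'W(s',x)\ge(1-\delta/2)(s'/s_*)^{2/3}s_*B$. Suppose that $t-s_*\ge2\tau_0$. Then $t-s'\ge\tau_0$. As either $s'=3s_*/2$ or $t-s'=(t-s_*)/2$, we obtain
\[
m(s')W(s',x)\ge\Big(1-\frac\delta2\Big)\min\big\{(3/2)^{2/3},2^\delta\big\}\,m(s_*)B>m(s_*)B.
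\]
This is impossible, because $(s',x)$ satisfies \eqref{Cone}. Hence $t-s_*<2\tau_0$ and $(s',x)\in\Pi_1(z)$. By Lemma~\ref{LR}~$(a)$,
\[
m(s_*)B\le s_*B\le\frac{s'W(s',x)}{1-\delta/2}\le1.04\,tW(z),
\]
which is \eqref{Har}.
\end{proof}

\subsection{Counting rectangles along a curve}

For $z=(t,x)$ and for a curve $\gamma\in H^1((t_*,t^*))$ with $0<t_*<t^*\le T$, we define
\[
L(z):=\ln\big(t^2\,W(z)\,\tau(z)^{-2\delta}\big),\qquad\cI(\gamma):=\int_{t_*}^{t^*}\frac{|\gamma'(t)|^2}{W(t,\gamma(t))}\,dt.
\]
We call $\cI(\gamma)$ the action of $\gamma$. A curve of small action cannot cross many rectangles unless $L$ increases along it.

\begin{lemma}\label{LC}
For a suitable universal $\delta$, the graph of any such curve can be covered by $n\ge1$ rectangles $\Pi_1(z_k)$ centered on it, where
\begin{equation}\label{Count}
\frac nC\le L(t^*,\gamma(t^*))-L(t_*,\gamma(t_*))+C\big(1+\cI(\gamma)\big).
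\end{equation}
\end{lemma}

\begin{proof}
Let $a_0\in(0,1/4)$ be chosen below. We divide $[t_*,t^*]$ into steps $[t_k,t_{k+1}]$, starting at $t_*$, and write $z_k=(t_k,x_k):=(t_k,\gamma(t_k))$ and $\tau_k:=\tau(z_k)$. A step ends as soon as its duration reaches $c_0\tau_k$, or its action reaches $a_0$, or the time $t^*$ is reached. In the first case we call it slow. At most $1+\cI(\gamma)/a_0$ steps are not slow, and the number $n$ of steps is finite since $\tau$ is locally bounded from below.

As long as the curve stays in $\Pi_1(z_k)$ during the $k$th step, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Disp}
|\gamma(t)-x_k|^2\le2a_0c_0\tau_kW(z_k).
\end{equation}
It therefore stays there during the whole step. By Lemma~\ref{LR}, each of $t$, $W$, and $\tau$ changes by a bounded factor in one step, and $|L(z_{k+1})-L(z_k)|\le C$.

Let $\Lambda:=2^{1/\delta}$ and let $N$ be the first integer larger than $K\Lambda/c_0$. We claim that, if $N$ consecutive slow steps start at $z_k$, then
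\begin{equation}\label{Gain}
L(z_l)\ge L(z_k)+\ln(3/2)\qquad\text{for some $l\in\{k+1,\dots,k+N\}$.}
\end{equation}
Let $l>k$ be the first index for which $t_l\ge t_k+K\tau_k$ or $\tau_l\le\tau_k/\Lambda$. Then $l\le k+N$. By \eqref{Disp} we can choose $a_0$, depending only on $\delta$, such that
\begin{equation}\label{Near}
|x_i-x_k|^2\le\frac\delta4c_0\tau_k\min\{W(z_k),W(z_i)\},\qquad k\le i\le l.
\end{equation}
For $k\le i<l$ we have $\tau_i\le K\tau_k/c_0$. Indeed, otherwise $z_k\in\Pi_1(z_i)$, and Lemma~\ref{LR}~$(b)$ would give $\tau_i\le\tau_k/c_0$. Consequently
\[
\lambda:=\frac{\tau_l}{\tau_k}\le\frac K{c_0^2}\qquad\text{and}\qquad c_0\tau_k\le t_l-t_k\le2K\tau_k.
\]
Let $(s,y)$ satisfy \eqref{Cone} with respect to $z_l$, as well as $c_0\tau_k\le t_l-s\le3K\tau_k$. The maximum in \eqref{Har} is then at most $K^2/(c_0^4\lambda)$. Recalling that $K=10/\delta$, we now fix $\delta$ so small that $1.04\,(K^2/c_0^4)^\delta\le1.1$. Lemma~\ref{LH} yields
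\begin{equation}\label{Three}
e^{L(z_l)-L(z_k)}\ge\frac1{1.1}\cdot\frac{t_l}{t_k}\cdot\frac{sW(s,y)}{t_kW(z_k)}\cdot\lambda^{-\delta},\qquad\text{where}\quad\lambda^{-\delta}\ge\frac1{1.1}.
\end{equation}
By \eqref{Near}, the choice $(s,y)=z_k$ is always admissible. There are three cases.
\begin{itemize}
\item If $\lambda\le1/\Lambda$, then $\lambda^{-\delta}\ge2$, and we take $(s,y)=z_k$.
\item If $t_l\ge t_k+K\tau_k$ and $\tau_k=t_k/K$, then $t_l/t_k\ge2$, and we take $(s,y)=z_k$.
\item If $t_l\ge t_k+K\tau_k$ and $\tau_k<t_k/K$, then \eqref{Alt} provides $(s,y)\in\Pi(z_k,\tau_k)$ with $W(s,y)=2W(z_k)$ and $s\ge0.99\,t_k$. This point is admissible, since $|x_l-y|^2\le4\tau_kW(z_k)$ and $\min\{s,t_l-s\}\ge(K-1)\tau_k\ge8\tau_k/\delta$.
\end{itemize}
In each case the right-hand side of \eqref{Three} exceeds $3/2$, and \eqref{Gain} is proved.

Finally we group the steps into successive blocks of at most $N$ steps. If the next $N$ steps exist and are slow, we use the block given by \eqref{Gain}. If not, we end the block with the first step which is not slow, or with the last step. There are at least $n/N$ blocks. At most $2+\cI(\gamma)/a_0$ of them are of the second kind, and in each of these $L$ decreases by at most $CN$. Summation gives \eqref{Count}.
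\end{proof}

\subsection{Existence up to time $1/\eta$}

From now on $u(t)=\cS_tu_0$ with $u_0\in\cA_\eta$, the number $\eta$ lies below a universal threshold $\eta_0$, and $t_*:=\eta^{40}$.

\begin{lemma}\label{LE}
The solution exists on $[0,T]$ with $T=1/\eta$. It satisfies
\begin{align}
&f,g\ge\frac\eta2\ \text{ in }[0,t_*]\times\R,\qquad\int_0^{t_*}\|u_x\|_\infty^2\,dt\le\eta,\label{E1}\\
&|L|\le C\ln(1/\eta)\ \text{ in }[t_*,T]\times\R.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Let first $T\le1/\eta$ be any time up to which $u$ exists. The right-hand side of \eqref{D1} is at most $C\eta^{-6}$. By \eqref{Osc} with $\tau=t$ and $r=\sqrt t$,
\[
\|u(t)-u_0\|_\infty\le C\eta^{-3}\big(t^{1/4}+t^{1/8}\big).
\]
Thus $W\le C\eta^{-4}$, and $f,g\ge\eta/2$ for $t\le t_*$. Since $J_x=u_t$ and $|J|^2\le WD$,
\begin{equation}\label{J}
\int_0^t\|J\|_\infty^2\,ds\le2\int_0^t\|J\|_2\|u_t\|_2\,ds\le C\eta^{-8}\sqrt t.
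\end{equation}
As $|u_x|\le C|J|/\eta$ for $t\le t_*$, we obtain \eqref{E1} on the interval of existence.

By \eqref{D1} and \eqref{Osc}, the oscillation of $u$ in $\Pi(z,\tau)$ is at most $CW(z)(X^{1/4}+X^{1/8})$, where $X:=\tau\eta^{-12}W(z)^{-5}$. Hence
\begin{equation}\label{Tau}
\tau(z)\ge\eta^C\min\{1,W(z)^5\}\qquad\text{in }[t_*,T]\times\R.
\end{equation}
Lemma~\ref{LC}, applied to constant curves, gives $L(t,x)\ge L(t_*,x)-C\ge-C\ln(1/\eta)$ for $t\ge t_*$. Therefore $W\ge\eta^C\tau^{2\delta}$. Since $10\delta\le1/2$, this and \eqref{Tau} imply that $W\ge\eta^C$ and $\tau\ge\eta^C$. We have proved \eqref{E2}, and also that $W$ ranges in an interval $[W_0,W_1]\subset(0,\infty)$ which does not depend on $T$.

It remains to bound $f$ and $g$ from below, uniformly in $T$. Then \eqref{D1} bounds $\|u_x\|_2$ and the solution can be continued. We use a Riemann invariant, as in \cite{CCS77}. In the rest of this proof the constants may depend on $\alpha$, $\beta$, and $\eta$.

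When $f=0$ and $g>0$, the matrix $M(u)$ has the simple eigenvalues $0$ and $g$, and $(0,1)$ is an eigenvector for the latter. Choose $\nu<\min\{\eta,W_0\}$ small. On $[0,\nu]\times[W_0,W_1]$ the eigenvalues $0\le\lambda_-<\lambda_+$ and a unit eigenvector $e$ for $\lambda_+$ are then smooth functions of $u$. The axis $f=0$ being an integral curve of $e$, the flow of $e$ provides a smooth function $w$ on this set with
\[
e\cdot\nabla w=0\qquad\text{and}\qquad C^{-1}f\le w\le Cf.
\]
Since $\nabla w$ is a left eigenvector for $\lambda_-$, we have, wherever $f\le\nu$,
\[
w(u)_t=\lambda_-w(u)_{xx}+\Gamma(u,u_x),\qquad\Gamma(u,\xi):=\nabla w\cdot M(\xi)\xi-\lambda_-\nabla^2w\,\xi\cdot\xi.
\]
The smooth function $\Gamma(u,e(u))$ vanishes for $f=0$, so it is bounded in modulus by $Cw$. At a point where $w(u)_x=0$, the vector $u_x$ is parallel to $e$, so that $J=\lambda_+u_x$ and $|\Gamma(u,u_x)|\le C|J|^2w$. Consequently, for $C$ large, the minimum of
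\[
w(u)\exp\Big(C\int_0^t\big(1+\|J\|_\infty^2\big)\,ds\Big)
\]
over the compact set $\{f\le\nu\}\subset(0,T]\times\R$ can only be attained where $f=\nu$. By \eqref{J}, $f$ is bounded from below independently of $T$. The same argument applies to $g$.
\end{proof}

\subsection{The linearized estimate}

Let $T=1/\eta$ and $V\in H^\infty$. We write
\[
D\cS_t(u_0)V_x=\big(\beta^{-1/2}\phi_x,\ \alpha^{-1/2}\psi_x\big)(t),\qquad(\phi,\psi)(0)=\big(\beta^{1/2}V_1,\ \alpha^{1/2}V_2\big).
\]
With $\vartheta:=\sqrt{\alpha\beta}\le\e$, the pair $(\phi,\psi)\in C^1([0,T];H^\infty)$ is the solution to
\[
\phi_t=fP_{xx}+p_x\phi_x,\qquad\psi_t=gQ_{xx}+q_x\psi_x,\qquad P:=\phi+\vartheta\psi,\quad Q:=\psi+\vartheta\phi.
\]
Set $E:=\phi^2+2\vartheta\phi\psi+\psi^2$, which is comparable to $\phi^2+\psi^2$, and $d:=fP_x^2+gQ_x^2$. From $E_t=2P\phi_t+2Q\psi_t$ we obtain
\begin{equation}\label{En}
\begin{aligned}
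E_t&=2(fPP_x+gQQ_x)_x-2d+2G,\\
G&:=g_x\phi_x(\alpha P-\vartheta Q)+f_x\psi_x(\beta Q-\vartheta P).
\end{aligned}
\end{equation}
For $\e=0$ this is the $H^{-1}$-contraction of the porous medium equation. The term $G$ is not controlled by $d$ where a layer is thin, and we treat it locally.

Choose a maximal family of points $\bar z_j\in[t_*,T]\times\R$ for which the rectangles $\Pi_\lambda(\bar z_j)$ are disjoint, $\lambda$ being a small universal number. By Lemma~\ref{LR}, two intersecting rectangles $\Pi_1(z)$ and $\Pi_1(z')$ have comparable durations and widths. Hence the rectangles $\Pi_{1/8}(\bar z_j)$ cover $[t_*,T]\times\R$ and, by a comparison of areas,
\begin{equation}\label{Ov}
\text{each $\Pi_1(z)$ meets at most $C$ of the rectangles $\Pi_1(\bar z_j)$.}
\end{equation}
Let $(\zeta_j)$ be a smooth partition of unity on $[t_*,T]\times\R$ such that $\zeta_j$ is supported in $\Pi_{1/4}(\bar z_j)$ and
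\[
|\p_t\zeta_j|+W|\p_x\zeta_j|^2\le C/\tau(\bar z_j).
\]
Let $\zeta_j^*$ be similar cut-off functions which equal one in $\Pi_{1/2}(\bar z_j)$ and are supported in $\Pi_1(\bar z_j)$. If $g(\bar z_j)\ge f(\bar z_j)$, we define
\[
\Xi_j:=\alpha\ln\frac q{W(\bar z_j)},\qquad v_j(t):=\frac{h_j(t)^2}{\tau(\bar z_j)},\qquad h_j^2:=1+\int\big(|u_x|^4+q_{xx}^2+ff_{xx}^2\big)\,dx,
\]
where the integral is computed after normalization at $\bar z_j$, over the section of $\Pi_1(\bar z_j)$ at the given time. For the other indices we replace $(\alpha,f,q)$ by $(\beta,g,p)$. We finally set
\[
\cV:=\sum_j\zeta_j^*v_j,\qquad\Xi:=\sum_j\zeta_j\Xi_j.
\]
By Lemma~\ref{LR}~$(c)$ we have $\int v_j\,dt\le C$. Combining this with Lemma~\ref{LC}, \eqref{E2}, and \eqref{Ov}, we get
\begin{equation}\label{Path}
\int_{t_*}^t\cV(s,\gamma(s))\,ds\le C\ln(1/\eta)+C\,\cI(\gamma)\qquad\text{for $t\le T$ and $\gamma\in H^1((t_*,t))$.}
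\end{equation}
In normalized variables, Sobolev's inequality gives $|q_x|\le Ch_j$ [resp. $|p_x|\le Ch_j$] in $\Pi_1(\bar z_j)$. Therefore
\begin{equation}\label{Xi}
|\Xi|\le C\e,\qquad W\Xi_x^2+\sum_j|\Xi_j\,\p_t\zeta_j|\le C\e\cV.
\end{equation}
The purpose of $\Xi_j$ is to cancel the stretching of the thin layer by the thick one.

\begin{lemma}\label{LL}
Let $\omega$ be a positive Lipschitz continuous function. For each $j$ and each $t\in[t_*,T]$,
\[
\int_\R\zeta_j\,\omega\,\big(2G+E\,\p_t\Xi_j\big)\,dx\le C\e\int_\R\zeta_j^*\,\omega\,\Big[d+\Big(v_j+W\frac{\omega_x^2}{\omega^2}\Big)E\Big]\,dx.
\]
\end{lemma}

\begin{proof}
Both sides scale in the same way, so we normalize at $\bar z_j$. By symmetry we may assume that $g(\bar z_j)\ge f(\bar z_j)$. Then $1/2\le g\le2$ and $f\le2$ in $\Pi_1(\bar z_j)$. We use $\phi$ and $Q$ as unknowns, for which
\[
P=(1-\vartheta^2)\phi+\vartheta Q,\qquad E=(1-\vartheta^2)\phi^2+Q^2,\qquad f\phi_x^2+Q_x^2\le Cd.
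\]
When $g_x=q_x-\beta f_x$ and $\psi_x=Q_x-\vartheta\phi_x$ are inserted in $G$, the terms containing $f_x\phi_x$ cancel, and
\begin{align*}
2G&=2q_x\phi_x(\alpha P-\vartheta Q)+2f_xQ_x(\beta Q-\vartheta P)\\
&=q_x\big(\alpha E-2(1-\alpha)\vartheta\phi Q\big)_x+O\big(\e|u_x||Q_x|\sqrt E\big).
\end{align*}
Moreover, $q_t=(gq_x)_x+\beta(fp_x)_x$ and $g=q-\beta f$ give
\[
\p_t\Xi_j=\alpha q_{xx}+O\big(\e(|u_x|^2+f|q_{xx}|+f|f_{xx}|)\big).
\]
After an integration by parts the terms $\alpha q_{xx}E$ cancel. Let $Y$ be the integral on the right-hand side of the statement, and $h:=h_j$. Since $|q_x|\le Ch$ and $|u_x|\le C(h+|f_x|)$, Young's inequality shows that the left-hand side is at most
\begin{equation}\label{Rest}
C\e Y+C\e\int_\R\zeta_j\,\omega\,\Big[f_x^2E+|q_{xx}||\phi||Q|+f\big(|q_{xx}|+|f_{xx}|\big)E\Big]\,dx.
\end{equation}

We may assume that $\zeta_j(t,\cdot)\not\equiv0$. Let $\chi$ be a cut-off function in $x$ which equals one on the section of $\Pi_{1/4}(\bar z_j)$ and is supported in that of $\Pi_{1/2}(\bar z_j)$. Put $(\hat\phi,\hat Q):=\chi\sqrt\omega\,(\phi,Q)$ and
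\begin{align*}
Y_0&:=\int_\R(\hat\phi^2+\hat Q^2)\,dx,&Y_1&:=\int_\R(f\hat\phi_x^2+\hat Q_x^2)\,dx,\\
Y_2&:=\int_\R f_x^2(\hat\phi^2+\hat Q^2)\,dx,&Y_\infty&:=\|f\hat\phi^2+\hat Q^2\|_\infty.
\end{align*}
Then $h^2Y_0+Y_1\le CY$, and the integral in \eqref{Rest} is at most $CY_2+Ch\sqrt{Y_0Y_\infty}$. Integrating the derivative of $f\hat\phi^2+\hat Q^2$, we find $Y_\infty\le C(Y_0+Y_1+Y_2)$. On the other hand,
\[
Y_2=-\int_\R ff_{xx}(\hat\phi^2+\hat Q^2)\,dx-2\int_\R ff_x(\hat\phi\hat\phi_x+\hat Q\hat Q_x)\,dx\le Ch\sqrt{Y_0Y_\infty}+C\sqrt{Y_1Y_2}.
\]
By Young's inequality, the last two estimates give $Y_2+Y_\infty\le C(h^2Y_0+Y_1)\le CY$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Key}]
Existence was shown in Lemma~\ref{LE}. For $t\le t_*$ we have $d\ge\eta(\phi_x^2+\psi_x^2)/C$. Hence \eqref{En} gives
\[
\frac d{dt}\int_\R E\,dx\le C\eta^{-1}\|u_x\|_\infty^2\int_\R E\,dx,
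\]
and $\int E(t)\,dx\le C\int E(0)\,dx$ on $[0,t_*]$ by \eqref{E1}.

Let $\Theta$ be a bounded Lipschitz continuous function on $[t_*,T]\times\R$, and $\omega:=e^{\Xi-\Theta}$. We multiply \eqref{En} by $\omega$ and use
\[
2\big|\omega_x(fPP_x+gQQ_x)\big|\le\omega d+C\omega W\big(\Theta_x^2+\Xi_x^2\big)E.
\]
We then sum the inequalities of Lemma~\ref{LL} over $j$, taking \eqref{Ov} and \eqref{Xi} into account. For small $\e$ the terms containing $d$ are absorbed, and we arrive at
\begin{equation}\label{W}
\frac d{dt}\int_\R\omega E\,dx\le\int_\R\omega E\,\big(-\Theta_t+C_1W\Theta_x^2+C_1\e\cV\big)\,dx
\end{equation}
with a universal constant $C_1$. We choose
\[
\Theta(t,x):=\sup\Big\{C_1\e\int_{t_*}^t\cV(s,\gamma(s))\,ds-\frac{\cI(\gamma)}{4C_1}\ :\ \gamma\in H^1((t_*,t)),\ \gamma(t)=x\Big\}.
\]
For fixed $u$, the functions $W$, $1/W$, and $\cV$ are bounded and Lipschitz continuous, and so is this value function. Extending curves by short segments of slope $v$, we see that
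\[
\Theta_t+v\Theta_x\ge C_1\e\cV-\frac{v^2}{4C_1W}\qquad\text{for all $v\in\R$}
\]
at each point of differentiability. The choice $v=-2C_1W\Theta_x$ shows that the right-hand side of \eqref{W} is non-positive.

Constant curves give $\Theta\ge0$. For small $\e$ the action in \eqref{Path} is absorbed by the term $\cI(\gamma)/(4C_1)$, so that $\Theta\le C\e\ln(1/\eta)$. Since $|\Xi|\le C\e$, we conclude that
\[
\int_\R E(t)\,dx\le C\eta^{-C\e}\int_\R E(0)\,dx,\qquad t\in[0,1/\eta].
\]
Returning to the original unknowns, this is \eqref{Lin}.
\end{proof}

\end{document}
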